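\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\etal}{{\em et al.}}
\newcommand{\EDGE}{\mathit{Edge}}
\newcommand{\code}{\mathit{code}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\os}{{\bar\sigma}}

\title{Adjacency labels and induced-universal graphs from cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Alstrup, Kaplan, Thorup and Zwick that $n$-vertex undirected graphs have adjacency labels of $\ceil{n/2}+4$ bits, and hence an induced-universal graph on $O(2^{n/2})$ vertices. The main tool is the fact that a multigraph with at least as many edges as nodes contains a cycle. Apart from a short header, our labels consist of plain entries of the adjacency matrix, and their length is found by adding up a few integers. No compression, entropy estimates or probabilistic arguments are needed. The proof works for every $n$, applies to tournaments as well, and gives constant time decoding at no extra cost.
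\end{abstract}

\section{Introduction}

In an \emph{adjacency labeling scheme}, every vertex of a graph receives a bit string, its \emph{label}, and a decoder that sees nothing but two labels has to tell whether the corresponding vertices are joined by an edge. A graph is \emph{induced-universal} for a family if every member of the family occurs in it as an induced subgraph. The two notions are equivalent: distinct labels of $L$ bits amount to an induced-universal graph on $2^L$ vertices, as observed by Kannan, Naor and Rudich~\cite{KNR}.

For the family of all $n$-vertex undirected graphs, Moon~\cite{Moon} showed that $(n-1)/2$ bits are necessary and that $\floor{n/2}+\ceil{\lg n}$ bits suffice.\footnote{All logarithms are binary and are denoted by $\lg$.} The gap appears in Vizing's list of open problems~\cite{Vizing}. It was reduced to a constant by Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ}, whose main result is a scheme with labels of $n/2+O(1)$ bits. In its sharpest form, stated for $n\ge100$, their bound is $\ceil{n/2}+4$.

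We give a new proof of this sharpest form, valid for all $n\ge 1$. The proof consists of three elementary lemmas and a table that lists the contents of the labels. It is contained in Sections~\ref{sec:blocks} and~\ref{sec:undirected} and relies on no outside results.

\subsection*{The basic idea}

In Moon's scheme a vertex stores an index and half of its row of the adjacency matrix. The index takes $\lg n$ bits, and these have to be saved somewhere. As in~\cite{AKTZ}, we set aside two groups $A^0$ and $A^1$ of $k\approx\lg n$ \emph{special} vertices each. Moon's scheme on the set $B$ of the remaining vertices uses about $(n-2k)/2+\lg n\approx n/2$ bits, which is the target. The problem is the adjacencies between $B$ and the special vertices. The vertices of $B$ have almost no room left for them, and a special vertex can afford only half of its row.

Our solution is to arrange that the missing half of the row \emph{repeats} the stored half. View a vertex $v\in B$ as an edge of an auxiliary bipartite multigraph, joining the neighborhood of $v$ in $A^0$ to the neighborhood of $v$ in $A^1$. This multigraph has $2^{k+1}$ nodes, so it has a cycle as long as $2^{k+1}$ vertices of $B$ are available. Consecutive vertices along the cycle have the same neighbors alternately in $A^0$ and in $A^1$. Each special vertex therefore needs to store only every second entry along the cycle. We keep removing cycles, and use shorter prefixes of the neighborhoods as $B$ runs out.

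Two small points remain. The last vertices to be removed save fewer bits than the first ones, and the special vertices need indices too. Each point is settled by a lemma with a proof of a few lines.

\subsection*{Organization of paper}

Section~\ref{sec:summary} compares the proof with earlier ones, and Section~\ref{sec:prelim} fixes notation. The three lemmas are proved in Section~\ref{sec:blocks} and combined in Section~\ref{sec:undirected}. Sections~\ref{sec:tournaments}, \ref{sec:efficiency} and~\ref{sec:universal} record the consequences for tournaments, decoding time and induced-universal graphs. Section~\ref{sec:concl} concludes.

\section{Summary of related results}\label{sec:summary}

Table~\ref{tab:known} lists upper bounds for the family of all $n$-vertex graphs. We know of two earlier proofs of the bound $O(2^{n/2})$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
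\begin{tabular}{|c|l|l|}
\hline
\bf Upper bound & \bf Method & \bf Reference\\
\hline
$O(n2^{n/2})$ & half of each row & Moon~\cite{Moon}\\
$O(n^22^{n/2})$ & a random graph & Bollob\'as-Thomason~\cite{BT}\\
$16\cdot2^{\ceil{n/2}}$, $n\ge100$ & run encoding and spreading & Alstrup \etal~\cite{AKTZ}\\
$(1+o(1))2^{(n-1)/2}$ & random graphs and group theory & Alon~\cite{Alon}\\
$16\cdot2^{\ceil{n/2}}$, $n\ge1$ & cycles in a multigraph & this paper\\
\hline
\end{tabular}
\caption{The number of vertices of induced-universal graphs for $n$-vertex graphs.}
\label{tab:known}
\end{table}

The first, by Alstrup \etal~\cite{AKTZ}, is the closest to ours. It sorts each half of $B$ in Gray code order, so that the rows of the special vertices have few runs there. The rows are compressed, their lengths are bounded by the entropy function, and a spreading lemma hands the excess back to $B$. Numerical evaluation of an entropy series then gives $\floor{n/2}+6$ bits. To reach $\ceil{n/2}+4$, the authors add a refined spreading lemma, a better encoding of the indices, and further numerical estimates for odd and for even~$n$. In our proof the cycle argument replaces the sorting, the compression and all the estimates. The only rebalancing left is the transfer of one prescribed bit to each vertex.

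The second proof, by Alon~\cite{Alon}, gives the asymptotically optimal constant, so for large $n$ its conclusion is stronger than ours. It is not explicit and is considerably longer. Graphs with few symmetries are found inside a random graph, and the others are treated separately using permutation groups. Highly symmetric graphs are also the obstacle in Rotbart's recent work on graphs of given maximum degree~\cite{Rotbart}. For dense hereditary families, Bonamy \etal~\cite{BEGS} obtain labels that are optimal up to $o(n)$ bits.

Several of our ingredients are borrowed. The rule that decides which vertex of a pair stores their adjacency is essentially Moon's. From~\cite{AKTZ} we take the plan of reordering the vertices according to their adjacencies to two groups of about $\lg n$ special vertices, and the idea of trading index bits of variable length against adjacency bits. The auxiliary multigraph is of the kind used to analyze cuckoo hashing~\cite{PR}. Lemma~\ref{lem:halving} is the standard halving argument of Ramsey theory (cf.~\cite{ES}), and the code of Lemma~\ref{lem:code} is essentially the addressing rule of linear hashing~\cite{Litwin}. The new step, to the best of our knowledge, is Lemma~\ref{lem:twins}.

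\section{Preliminaries}\label{sec:prelim}

Graphs have no loops or parallel edges. We write $e(u,v)=1$ if $u$ and $v$ are adjacent, and $e(u,v)=0$ otherwise. For $\sigma\in\{0,1\}$ we let $\os=1-\sigma$, and for an integer $p\ge1$ we let $\lambda(p)=\floor{\lg p}$.

\begin{definition}[Adjacency labeling schemes]
An \emph{$L$-bit adjacency labeling scheme} for a family of graphs is a decoder $\EDGE:\{0,1\}^L\times\{0,1\}^L\to\{0,1\}$ with the following property. The vertices $v$ of any graph in the family can be given distinct labels $z(v)\in\{0,1\}^L$ such that $\EDGE(z(u),z(v))=e(u,v)$ for all vertices $u$ and $v$.
\end{definition}

The decoder for $n$-vertex graphs may depend on $n$. It also serves all smaller graphs, since these can be padded with isolated vertices.

\section{Building blocks}\label{sec:blocks}

\subsection{Finding twins along cycles}

The vertices of $B$ will be named $b_p^\sigma$, where $1\le p\le h$ and $\sigma\in\{0,1\}$. We think of $b_p^0$ and $b_p^1$ as the $p$-th \emph{rung} of a ladder. Each cycle is laid out by going up a section of the ladder and coming back down, so that a single bit suffices to point from a vertex to its successor.

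\begin{lemma}[Twins]\label{lem:twins}
Let $B$ be a set of $2h$ elements, where $0\le h<2^{k+1}$, and let each $v\in B$ carry two $k$-bit strings $x^0(v)$ and $x^1(v)$. The elements of $B$ can be named $b_p^\sigma$, for $1\le p\le h$ and $\sigma\in\{0,1\}$, so that every $b_p^\sigma$ has a \emph{twin} $b_q^\os$ such that
\[ q\in\{p,\;p+(-1)^{p+\sigma}\} \qquad\text{and}\qquad x^\sigma(b_p^\sigma),\ x^\sigma(b_q^\os)\ \text{agree in their first $\lambda(p)$ bits.} \]
(The twin relation need not be symmetric.)
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being empty. Let $\ell=\lambda(h)\le k$. Form a bipartite multigraph whose sides $0$ and $1$ are two copies of $\{0,1\}^\ell$. Each $v\in B$ is an edge, joining the $\ell$-bit prefix of $x^0(v)$ on side $0$ to the $\ell$-bit prefix of $x^1(v)$ on side $1$. There are $2^{\ell+1}$ nodes and $2h\ge2^{\ell+1}$ edges, so there is a cycle, possibly made of two parallel edges. List its edges cyclically as $v_1,\ldots,v_{2t}$, so that $v_j$ and $v_{j+1}$ meet on side $j\bmod 2$, where $v_{2t+1}=v_1$.

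We place this cycle on the rungs $h-t<p\le h$. From $(p,\sigma)$, move to $(p+(-1)^{p+\sigma},\os)$ if that is on one of these rungs, and to $(p,\os)$ otherwise. A move of the first kind preserves the parity of $p+\sigma$, and a move of the second kind changes it. The walk thus climbs through the $t$ pairs with $p+\sigma$ even, crosses the top rung, descends through the $t$ pairs with $p+\sigma$ odd, and crosses the bottom rung. It is a closed tour of all $2t$ pairs, along which $\sigma$ alternates.

Start the tour at a pair with $\sigma=1$, and name $v_j$ after the $j$-th pair visited. If $v_j=b_p^\sigma$, then $\sigma=j\bmod2$, so $x^\sigma(v_j)$ and $x^\sigma(v_{j+1})$ agree in their first $\ell\ge\lambda(p)$ bits. Hence $v_{j+1}$ is a twin of $v_j$. The other $2(h-t)$ elements are placed on the rungs $1,\ldots,h-t$ by induction.
\end{proof}

\subsection{A code for the rungs}

Twins will save $\lambda(p)$ bits on rung $p$, so low rungs need further help. For $1\le p\le h$, let $\parent(p)=p-2^{\lambda(p)}$ be the number obtained by deleting the leading $1$ of $p$. We call $q\le h$ a \emph{child} of $p$ if $\parent(q)=p$, and let $d(p)$ be the number of children of $p$. Every child will take over one bit from its parent. By the next lemma, the two savings together pay for all but one bit of the name of the rung.

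\begin{lemma}[Rung code]\label{lem:code}
There is a prefix-free code for $\{1,\ldots,h\}$ in which the word $\code(p)$ has length $w(p)=\lambda(p)+1+d(p)$.
\end{lemma}

\begin{proof}
The children of $p$ are the numbers $p+2^r\le h$ with $r>\lambda(p)$. Their exponents are $r=\lambda(p)+1,\ldots,w(p)-1$, so $p+2^{w(p)}>h$. As also $p<2^{w(p)}$, no other number in $\{1,\ldots,h\}$ is congruent to $p$ modulo $2^{w(p)}$. Let $\code(p)$ be the $w(p)$ lowest bits of $p$, least significant first. If $\code(p)$ is a prefix of $\code(q)$, then $q\equiv p\pmod{2^{w(p)}}$, and so $q=p$.
\end{proof}

\subsection{Choosing the special vertices}

We make room for the indices of the special vertices by choosing them so that one bit per vertex describes all adjacencies between the two groups.

\begin{lemma}[Halving]\label{lem:halving}
Every graph on at least $2^{k+1}$ vertices contains a sequence of distinct vertices $a_1^0,a_1^1,a_2^0,a_2^1,\ldots,a_k^0,a_k^1$, with associated bits $c_i^\sigma$, such that $e(a_i^\sigma,a_j^\os)=c_i^\sigma$ whenever $a_j^\os$ comes after $a_i^\sigma$.
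\end{lemma}

\begin{proof}
Start with disjoint sets $P^0$ and $P^1$ of $2^k$ vertices each. When the turn of $a_i^\sigma$ comes, remove any vertex from $P^\sigma$ and call it $a_i^\sigma$. Let $c_i^\sigma$ be a most frequent value of $e(a_i^\sigma,v)$ over $v\in P^\os$, and keep in $P^\os$ only the vertices with this value.

Each set has at least $2^{k-1}$ vertices when it is first drawn from. Between consecutive draws, its size goes from $s$ to at least $\ceil{(s-1)/2}=\floor{s/2}$. Thus $|P^\sigma|\ge2^{k-i}\ge1$ when $a_i^\sigma$ is drawn.
\end{proof}

\section{Undirected graphs}\label{sec:undirected}

\begin{theorem}\label{thm:main}
For every $n\ge1$, the $n$-vertex undirected graphs have an $(\ceil{n/2}+4)$-bit adjacency labeling scheme.
\end{theorem}

\begin{proof}
Adding an isolated vertex if necessary, we assume that $n$ is even. Let $k=\lambda(n/2)$ and $h=n/2-k$, so that $n\ge2^{k+1}$ and $1\le h<2^{k+1}$. Choose the $2k$ vertices $a_i^\sigma$ by Lemma~\ref{lem:halving}. Name the other $2h$ vertices $b_p^\sigma$ by applying Lemma~\ref{lem:twins} to the strings
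\[ x^\sigma(v)\;=\;\bigl(e(a_1^\sigma,v),\ldots,e(a_k^\sigma,v)\bigr). \]
The label of a vertex is the concatenation of the fields below. Entries within a field appear in increasing order of their index.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
 & \bf Label of $u=a_i^\sigma$ & \bf Length\\
\hline
A1 & the bits $1,1,\sigma$, then $k-i$ zeros, then a $1$ & $k-i+4$\\
A2 & $e(u,a_j^\sigma)$ for $1\le j<i$ & $i-1$\\
A3 & $c_i^\sigma$ & $1$\\
A4 & $e(u,b_q^\os)$ for $1\le q\le h$ & $h$\\
\hline
\hline
 & \bf Label of $u=b_p^\sigma$ & \bf Length\\
\hline
B1 & the string $0$ if $\sigma=0$, the string $10$ if $\sigma=1$ & $1+\sigma$\\
B2 & $\code(p)$ & $\lambda(p)+1+d(p)$\\
B3 & whether the twin of $u$ is on rung $p$ & $1$\\
B4 & $e(u,a_i^\sigma)$ for $\lambda(p)<i\le k$ & $k-\lambda(p)$\\
B5 & $e(u,b_q^\sigma)$ for $1\le q<p$ & $p-1$\\
B6 & $e(u,b_q^\os)$ for $p<q\le h$, except the children $q$ of $p$ & $h-p-d(p)$\\
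B7 & $e(u,b_{\parent(p)}^\os)$, or $0$ if $\parent(p)=0$ & $1$\\
B8 & $e(u,b_p^1)$, present only if $\sigma=0$ & $1-\sigma$\\
\hline
\end{tabular}
\end{center}

For both kinds of vertex, the lengths add up to exactly $k+h+4=n/2+4$.

The name of a vertex can be read from A1, or from B1 and B2. Hence the labels are distinct. The name and $n$ determine the position and meaning of every other bit of the label. The decoder answers $0$ if the two names are equal, and otherwise finds the adjacency as follows.

\begin{itemize}
\item \emph{Two special vertices.} If their superscripts are equal, use A2 of the later one. Otherwise, use A3 of the earlier one, which is correct by Lemma~\ref{lem:halving}.

\item \emph{Two vertices of the ladder.} If they are on the same rung, use B8. If their superscripts are equal, use B5 of the higher one. Otherwise they are $b_p^\sigma$ and $b_q^\os$ with $p<q$. Use B7 of $b_q^\os$ if $q$ is a child of $p$, and B6 of $b_p^\sigma$ if it is not.

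\item \emph{The vertices $a_i^\sigma$ and $b_q^\os$.} Use A4.

\item \emph{The vertices $a_i^\sigma$ and $b_p^\sigma$.} If $i>\lambda(p)$, use B4. If $i\le\lambda(p)$, compute from $p$, $\sigma$ and B3 the name $b_q^\os$ of the twin of $b_p^\sigma$. By Lemma~\ref{lem:twins} we have $e(a_i^\sigma,b_p^\sigma)=e(a_i^\sigma,b_q^\os)$, and this bit is in A4 of $a_i^\sigma$.
\end{itemize}
In each case only the two given labels are consulted.
\end{proof}

Like the scheme of~\cite{AKTZ}, ours is \emph{indexing}: each label reveals one of $n$ fixed names, and the names in a graph are distinct. For odd $n\ge3$, take the added vertex to be $a_1^0$, which the proof of Lemma~\ref{lem:halving} allows.

\section{Tournaments}\label{sec:tournaments}

For a tournament, let $e(u,v)=1$ if there is an edge directed from $u$ to $v$, and $e(u,v)=0$ otherwise. The three lemmas do not use the symmetry of $e$. The proof of Theorem~\ref{thm:main} uses it only to obtain $e(v,u)$ from $e(u,v)$, and we may use $e(v,u)=1-e(u,v)$, for $u\ne v$, instead. If $n$ is odd, the edges at the added vertex are directed arbitrarily. This gives:

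\begin{theorem}
For every $n\ge1$, the $n$-vertex tournaments have an $(\ceil{n/2}+4)$-bit adjacency labeling scheme.
\end{theorem}

\section{Efficient decoding}\label{sec:efficiency}

To decode in constant time, Alstrup \etal~\cite{AKTZ} modify their labels using the succinct rank structure of P\v{a}tra\c{s}cu~\cite{Patrascu}. Our labels need no modification. The decoder reads the two headers (A1, or B1--B3) and then a single further bit.

Consider a RAM with words of $\Omega(\lg n)$ bits that finds the leading $1$ of a word in constant time, and pack the labels into words starting from the least significant bit. By the proof of Lemma~\ref{lem:code}, $w(p)$ is the least $w$ with $2^w>\max\{p,h-p\}$, so it equals $\lambda(h)$ or $\lambda(h)+1$. A header therefore has at most $k+4$ bits, and B2 is parsed by trying both lengths. The offset of each field is given by the table. The only field that skips entries is B6, where the number of entries skipped before $q$ is $\max\{0,\ceil{\lg(q-p)}-1-\lambda(p)\}$. The required bit is thus located in constant time.

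\section{Induced-universal graphs}\label{sec:universal}

Let the decoder of Theorem~\ref{thm:main} answer $0$ whenever one of its inputs does not begin with a valid header. It is then a symmetric function that vanishes on equal inputs, so it defines a graph on the strings of length $\ceil{n/2}+4$. The labels of any $n$-vertex graph are distinct and induce a copy of that graph.

\begin{corollary}
For every $n\ge1$, there is a graph on $16\cdot2^{\ceil{n/2}}$ vertices that contains every graph on at most $n$ vertices as an induced subgraph.
\end{corollary}

Moon's counting argument~\cite{Moon} shows that this is optimal up to a constant factor. A graph on $N$ vertices has at most $N^n$ ordered $n$-tuples of vertices, and these must realize all $2^{n(n-1)/2}$ graphs on $\{1,\ldots,n\}$. Hence $N\ge2^{(n-1)/2}$.

\section{Concluding remarks}\label{sec:concl}

We reproved the main theorem of~\cite{AKTZ}, with the same additive constant, using cycles in place of compression. We did not treat the companion results of that paper on general directed graphs and on bipartite graphs.

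One of our four extra bits is the pointer B3, which is needed only because the lengths of the cycles depend on the graph. Can it be avoided? More generally, it would be interesting to know how close a construction of this kind can come to Alon's bound of $(1+o(1))2^{(n-1)/2}$.

\end{document}
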